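# A monotonicity proof of the Strichartz estimates for water waves with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christianson, Hur and Staffilani proved Strichartz estimates with a loss of $1/p$ derivatives for two-dimensional water waves with surface tension. We derive them from one monotonicity formula for the mass and momentum densities. The proof uses no parametrix, dispersive estimate, $TT^*$ argument or subdivision of time, and it improves the time exponent from $p$ to $3p/2$. The reduction of the water-wave system and its local well-posedness are also proved here, without paradifferential calculus.

## 1. Introduction

### The theorem and its known proofs

Consider an irrotational ideal fluid of infinite depth, with gravity $g\ge0$ and positive surface tension. We rescale time so that the surface tension coefficient is $1$. Parametrize the surface by arclength $x$, and let $u$ be the tangential velocity of the fluid relative to this parametrization. Christianson, Hur and Staffilani [CHS] write the problem as
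$$u_{tt}+|D|^3u+g|D|u+2uu_{tx}+u^2u_{xx}=R(u,u_t),\qquad D=-i\partial_x, \tag{1}$$
where $R$ is of lower order. Their main result, Theorem 1.1, asserts local well-posedness for $(u,u_t)\in H^s\times H^{s-3/2}$ with $s>5/2$. For large $s$ it also asserts
$$\big\||D|^{s-1/p}u\big\|_{L^p([0,T];L^q)}\le C,\qquad \frac2p+\frac1q=\frac12,\quad 2\le q<\infty. \tag{2}$$
Their proof solves a Hamilton–Jacobi equation at frequency $\lambda$ for times of order $\lambda^{-1/2}$. It then uses Fourier integral operators, stationary phase and $TT^*$, and sums over $\lambda^{1/2}$ time intervals.

For surfaces that are graphs, Alazard, Burq and Zuily [ABZ] proved the endpoint version of (2) at lower regularity ($s>3/2$ in the present indexing). They also obtained the optimal loss $1/(2p)$ for $s>9/2$. Their proof uses paralinearization, paracomposition and a parametrix. Nguyen [N] and Ai [Ai] use wave-packet parametrices instead, and also treat higher dimensions. Every proof I know passes through a parametrix and an $L^1\to L^\infty$ bound.

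### Results

One point in the statement needs care. The remainder $R$ in [CHS] contains primitives $\partial_x^{-1}$. For an actual wave, $u(+\infty)-u(-\infty)$ is the rate of change of the length of the surface, so $u$ is bounded but need not lie in $L^2$. We therefore prove the theorem in two forms: for the water-wave problem itself, and for (1) in the spaces of [CHS].

Let $\theta$ be the tangent angle and $v$ the tangential velocity of the fluid. Let $\beta$ be the conformal parameter on the surface, and put $\ell=\log\beta_x$. Define the spaces of real functions
$$\mathcal X^s=H^{s+1/2}\times H^s,\qquad Y^s=\{V\in L^\infty:V_x\in H^{s-1}\}.$$

**Theorem 1.** *Let $s>5/2$. Take a non-self-intersecting initial surface with $\theta_0\in H^{s+1/2}$, and take $v_0\in H^s$. Then $X_0=(\ell_0,v_0)\in\mathcal X^s$, and the water-wave system, (W) below, is locally well-posed in $\mathcal X^s$. Its solution satisfies $(u,u_t)\in C([0,T];Y^s\times Y^{s-3/2})$ and, for $(p,q)$ as in (2),*
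$$\big\||D|^{s-1/p}u\big\|_{L^{3p/2}([0,T];L^q)}\le C. \tag{3}$$
*The constants $T$ and $C$ depend on the data only through $\|X_0\|_{\mathcal X^s}$.*

Since $u_t=\theta_{xx}$ up to lower-order terms, this is the regularity assumed in [CHS].

**Theorem 2.** *Let $s>5/2$. Suppose that on bounded subsets of $H^s\times H^{s-3/2}$, the map $R$ is Lipschitz from $H^r\times H^{r-3/2}$ to $H^{r-3/2}$ for $r=s$ and $r=s-1$. Then (1) is locally well-posed in $H^s\times H^{s-3/2}$, and (3) holds. The constants $T$ and $C$ depend on the data only through their norms. The proof of (3) uses only that $R$ is bounded in $H^{s-3/2}$ on bounded sets.*

Theorem 1 has no hypothesis on a remainder. By Hölder's inequality in time, (3) implies (2), now for every $s>5/2$. Section 6, which is not needed for these theorems, gives a short proof of the companion semiclassical estimate [CHS, Theorem 1.2]. We do not recover the optimal loss or the lower regularity of [ABZ].

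### What is new

Estimate (2) is not scale invariant, but it follows from a scale-invariant $L^6_tL^\infty_x$ bound. We prove that bound by an interaction Morawetz identity, in which the transport velocity cancels. This velocity is what makes the parametrix difficult. The main term of the identity is a sum of squares, even though $|D|^{3/2}$ is nonlocal.

Interaction Morawetz identities come from [CKSTT]. See [PV] for dimension one and [IT] for density–flux identities with general dispersion. Resolvent formulas were used in fractional virial identities in [BHL]. The well-posedness scheme is Kato's [K]. Section 5 combines the arclength variables of [AM] with the conformal ones of [W].

### Notation

We write $f=\int e^{ix\xi}\hat f(\xi)\,d\xi$ and $\Lambda=(1+D^2)^{1/2}$. The Hilbert transform is $H=-i\operatorname{sgn}D$, so $|D|=H\partial_x$. For real $V(t,x)$, put
$$L_V=\partial_t+V\partial_x+i|D|^{3/2},\qquad \|\phi\|_*=\|\phi\|_{L^\infty L^2}+\|L_V\phi\|_{L^1L^2}.$$
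In mixed norms the time variable comes first. We freely use the standard product and composition estimates in Sobolev spaces.

## 2. The key estimate

Let $m(\xi)=\log\frac{\xi+2}{\xi+1}$, which is smooth and positive for $\xi>0$.

**Proposition 3.** *Let $V$ be bounded, with $A=1+\|V_x\|_{L^1L^\infty}<\infty$. If $\phi\in C_tL^2$ has Fourier support in $[\lambda/2,2\lambda]$, then*
$$\|m(D/\lambda)\phi\|_{L^6L^\infty}^6\lesssim A\,\lambda^{1/2}\,\|\phi\|_*^5\,\|D\phi\|_* .$$

**Proof.** *Step 1: the identity.* For $\xi,\eta>0$, put
$$\omega[\xi,\eta]=\frac{\xi^{3/2}-\eta^{3/2}}{\xi-\eta},\qquad J(\psi,\phi)=\iint\omega[\xi,\eta]\,e^{ix(\xi-\eta)}\hat\psi(\xi)\overline{\hat\phi(\eta)}\,d\xi\,d\eta .$$
For $k=0,1$, define densities and fluxes
$$\rho_k=\operatorname{Re}(\bar\phi\,D^k\phi),\qquad j_k=\operatorname{Re}J(D^k\phi,\phi).$$
They are smooth in $x$ and vanish at infinity. Since $\partial_xJ(\psi,\phi)=i\bar\phi\,D^{3/2}\psi-i\psi\,\overline{D^{3/2}\phi}$, we have
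$$\partial_t\rho_k+\partial_x(V\rho_k+j_k)=f_k:=V_x\rho_k+\operatorname{Re}\big(\bar\phi\,L_VD^k\phi+\overline{L_V\phi}\,D^k\phi\big).$$
Hence
$$\frac d{dt}\iint_{y<x}\rho_0(y)\rho_1(x)\,dy\,dx=Q+\iint_{y<x}\big(f_0(y)\rho_1(x)+\rho_0(y)f_1(x)\big)\,dy\,dx,$$
where
$$Q=\int\big(\rho_0(V\rho_1+j_1)-\rho_1(V\rho_0+j_0)\big)\,dx=\int(\rho_0j_1-\rho_1j_0)\,dx .$$
The velocity $V$ has cancelled. By Cauchy–Schwarz,
$$\|\rho_k\|_{L^\infty L^1}+A^{-1}\|f_k\|_{L^1L^1}\lesssim\|\phi\|_*\|D^k\phi\|_*.$$
Integrating the identity in time gives
$$\int Q\,dt\lesssim A\,\|\phi\|_*^3\|D\phi\|_* . \tag{4}$$

*Step 2: $Q$ is a sum of squares.* The bilinear symbols of $\rho_0,\rho_1,j_0,j_1$ are
$$1,\qquad \tfrac{\xi+\eta}2,\qquad \omega[\xi,\eta],\qquad \tfrac{\xi+\eta}2\,\omega[\xi,\eta].$$
After integration in $x$, the frequency pairs of the two factors in $Q$ have the form $(\xi+h,\eta+h)$ and $(\eta,\xi)$. Put $F_h(\xi)=\hat\phi(\xi+h)\overline{\hat\phi(\xi)}$. Symmetrizing in the two pairs gives
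$$Q=\pi\iiint h\,\big(\omega[\xi+h,\eta+h]-\omega[\xi,\eta]\big)F_h(\xi)\overline{F_h(\eta)}\,d\xi\,d\eta\,dh .$$
We insert the elementary formulas
$$\omega[\xi+h,\eta+h]-\omega[\xi,\eta]=\frac{3h}2\int_0^1\frac{dr}{\sqrt{\xi+rh}+\sqrt{\eta+rh}},\qquad \frac1{\sqrt a+\sqrt b}=\frac1\pi\int_0^\infty\frac{\sqrt\tau\,d\tau}{(a+\tau)(b+\tau)}.$$
All frequencies lie in $[\lambda/2,2\lambda]$, so Fubini's theorem applies and
$$Q=\frac32\int_0^\infty\sqrt\tau\int h^2\int_0^1\Big|\int\frac{F_h(\xi)\,d\xi}{\xi+rh+\tau}\Big|^2dr\,dh\,d\tau .$$
Next,
$$\int_0^1\frac{dr}{\xi+rh+\tau}=\frac1h\log\frac{\xi+h+\tau}{\xi+\tau}=\int_\tau^\infty\frac{d\sigma}{(\xi+h+\sigma)(\xi+\sigma)} .$$
So the average over $r$ of the expression inside the modulus is $\hat B_\tau(h)$, where
$$B_\tau=\int_\tau^\infty|(D+\sigma)^{-1}\phi|^2\,d\sigma .$$
Cauchy–Schwarz in $r$ and Plancherel's theorem give
$$Q\gtrsim\int_0^\infty\sqrt\tau\,\|\partial_xB_\tau\|_{L^2}^2\,d\tau . \tag{5}$$

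*Step 3: conclusion.* Let $0\le\tau\le\lambda$. Plancherel's theorem gives $\|B_\tau\|_{L^1}\le2\lambda^{-1}\|\phi\|_{L^2}^2$. Cauchy–Schwarz gives, pointwise,
$$B_\tau\ge\lambda^{-1}\Big|\int_\lambda^{2\lambda}(D+\sigma)^{-1}\phi\,d\sigma\Big|^2=\lambda^{-1}|m(D/\lambda)\phi|^2 .$$
Integrating $(B_\tau^{3/2})_x$ shows that $\|B_\tau\|_{L^\infty}^3\lesssim\|B_\tau\|_{L^1}\|\partial_xB_\tau\|_{L^2}^2$. Therefore
$$\|m(D/\lambda)\phi\|_{L^\infty}^6\lesssim\lambda^2\|\phi\|_{L^2}^2\|\partial_xB_\tau\|_{L^2}^2 .$$
Integrate against $\sqrt\tau\,d\tau$ over $[0,\lambda]$ and use (5):
$$\|m(D/\lambda)\phi\|_{L^\infty}^6\lesssim\lambda^{1/2}\|\phi\|_{L^2}^2\,Q .$$
Integrating in time and using (4) completes the proof. ∎

## 3. Summing over frequencies

**Lemma 4.** *Let $s>3/2$ and $0\le r\le s$. Let $a$ be a scalar or $\ell^2$-valued symbol with $|a(\xi)|+\langle\xi\rangle|a'(\xi)|\lesssim\langle\xi\rangle^r$. Then*
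$$\|[a(D),V\partial_x]f\|_{L^2}\lesssim\|V\|_{Y^s}\|f\|_{H^r}.$$
*If also $0\le r+\nu\le s$, then $\|[\Lambda^\nu,V\partial_x]f\|_{H^r}\lesssim\|V\|_{Y^s}\|f\|_{H^{r+\nu}}$.*

**Proof.** The multiplier acting on $\widehat{V_x}(\zeta)\hat f(\eta)$ has size
$$|a(\eta+\zeta)-a(\eta)|\,\frac{|\eta|}{|\zeta|}\lesssim\langle\eta\rangle^r\big(1+\langle\zeta\rangle^{s-1}\langle\eta\rangle^{1-s}\big).$$
This follows from the mean value theorem if $|\zeta|\le|\eta|/2$, and from the bound on $a$ otherwise. Since $s-1>1/2$, Young's inequality gives the first claim. The second follows from
$$\Lambda^r[\Lambda^\nu,V\partial_x]=[\Lambda^{r+\nu},V\partial_x]-[\Lambda^r,V\partial_x]\Lambda^\nu .\qquad∎$$

**Proposition 5.** *Let $s>3/2$ and $V\in L^\infty([0,T];Y^s)$. For $\Phi\in C([0,T];H^{s-1})$ and $(p,q)$ as in (2),*
$$\|\Lambda^{s-1-1/p}\Phi\|_{L^{3p/2}L^q}\lesssim\|\Phi\|_{L^\infty H^{s-1}}+\|L_V\Phi\|_{L^1H^{s-1}} .$$
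*The constant depends only on $s$, $q$ and $T\|V\|_{L^\infty Y^s}$.*

**Proof.** Put $f=\Lambda^{s-1}\Phi$. By Lemma 4, the right side controls $\|f\|_*$.

For $\chi\in C_c^\infty(\frac12,2)$ and $\lambda=1,2,4,\dots$, write $\chi_\lambda=\chi(D/\lambda)$. The $L^2$ energy inequality and Minkowski's inequality give
$$\Big(\sum_\lambda\|\chi_\lambda f\|_*^2\Big)^{1/2}\lesssim\|f(0)\|_{L^2}+\int_0^T\Big(\sum_\lambda\|L_V\chi_\lambda f\|_{L^2}^2\Big)^{1/2}dt\lesssim\|f\|_* .$$
The last step is Lemma 4 for the symbol $(\chi(\xi/\lambda))_\lambda$.

Let $\psi\in C_c^\infty(\frac12,2)$ generate a dyadic partition of unity. Apply Proposition 3 to $(\psi/m)_\lambda f$, and use the last display with $\chi=\psi/m$ and $\chi=\xi\psi/m$. This gives numbers $c_\lambda$ with $\sum c_\lambda^2\lesssim\|f\|_*^2$ and
$$\|\psi_\lambda f\|_{L^6L^\infty}\le\lambda^{1/4}c_\lambda,\qquad\|\psi_\lambda f\|_{L^\infty L^2}\le c_\lambda .$$
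Since $1-2/q=4/p$, Hölder's inequality gives $\|\psi_\lambda f\|_{L^{3p/2}L^q}\le\lambda^{1/p}c_\lambda$.

Negative frequencies are handled by the reflection $x\mapsto-x$, and bounded frequencies by Bernstein's inequality. The Littlewood–Paley inequality for $2\le q<\infty$ and Minkowski's inequality sum the pieces in $\ell^2$. ∎

## 4. Well-posedness and the proof of Theorem 2

**Proposition 6.** *Let $s>5/2$, and let $\mathcal B$ be a closed ball about $0$ in $H^{s-1}$. Suppose $V:\mathcal B\to Y^s$ and $F:\mathcal B\to H^{s-1}$ satisfy*
$$\|V(\Phi)-V(\Phi')\|_{Y^r}+\|F(\Phi)-F(\Phi')\|_{H^{r-1}}\le C\|\Phi-\Phi'\|_{H^{r-1}},\qquad r=s,\ s-1. \tag{6}$$
*Then there is $T>0$ such that, for each $\Phi_0\in\frac12\mathcal B$, the problem*
$$L_{V(\Phi)}\Phi=F(\Phi),\qquad\Phi(0)=\Phi_0,$$
*has a unique solution in $C([-T,T];\mathcal B)$. The solution depends continuously on $\Phi_0$.*

**Proof.** For $V\in L^\infty Y^s$, let $S_V(\phi_0,f)$ solve $L_V\phi=f$ with $\phi(0)=\phi_0$. Lemma 4 gives the energy estimate
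$$\|S_V(\phi_0,f)\|_{L^\infty H^r}\le e^{CT}\big(\|\phi_0\|_{H^r}+\|f\|_{L^1H^r}\big),\qquad0\le r\le s .$$
As usual, this estimate also constructs the solution, by frequency truncation and a weak limit. For $r=s-1$ the solution is continuous in time, by approximation with data in $H^s\times L^1H^s$.

For small $T$, the map $\Phi\mapsto S_{V(\Phi)}(\Phi_0,F(\Phi))$ preserves the set of $\mathcal B$-valued functions in $C_tH^{s-2}$. This set is closed. The images $\tilde\Phi_1,\tilde\Phi_2$ of $\Phi_1,\Phi_2$ satisfy
$$L_{V_1}(\tilde\Phi_1-\tilde\Phi_2)=F_1-F_2-(V_1-V_2)\partial_x\tilde\Phi_2 .$$
By (6), the right side has $H^{s-2}$ norm $\lesssim\|\Phi_1-\Phi_2\|_{H^{s-2}}$. So the map is a contraction for small $T$. This gives existence, uniqueness, and Lipschitz dependence in $H^{s-2}$.

Now let $\Phi_0^n\to\Phi_0$ in $H^{s-1}$, and put $S_n=S_{V(\Phi^n)}$ and $S=S_{V(\Phi)}$. On data in $H^s\times L^1H^s$, the solutions given by $S_n$ are bounded in $H^s$ and converge in $H^{s-2}$, hence in $C_tH^{s-1}$. By density, $S_n\to S$ strongly on $H^{s-1}\times L^1H^{s-1}$. Write
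$$\Phi^n-\Phi=S_n\big(\Phi_0^n-\Phi_0,\,F(\Phi^n)-F(\Phi)\big)+(S_n-S)(\Phi_0,F(\Phi)).$$
Then $\|\Phi^n-\Phi\|\le o(1)+CT\|\Phi^n-\Phi\|$ in $C_tH^{s-1}$, which proves continuity. ∎

**Proof of Theorem 2.** Put $w=u_t+uu_x$ and $\Phi=\Lambda u+i\Lambda^{-1/2}w$. For $r>3/2$, the map $(u,u_t)\mapsto\Phi$ is a bijection from real $H^r\times H^{r-3/2}$ to complex $H^{r-1}$. It is bi-Lipschitz on bounded sets. Equation (1) becomes
$$\begin{aligned}L_u\Phi={}&[u\partial_x,\Lambda]u+i[u\partial_x,\Lambda^{-1/2}]w+i\Lambda^{-1/2}(R+wu_x-g|D|u)\\&+(\Lambda^{3/2}-|D|^{3/2})\Lambda^{-1/2}(w+i|D|^{3/2}u).\end{aligned}$$
The multiplier $\Lambda^{3/2}-|D|^{3/2}$ is bounded. So Lemma 4 gives (6), and Proposition 6 gives well-posedness.

Boundedness of $R$ alone bounds the right side in $H^{s-1}$. The energy estimate then controls $\Phi$ for a time depending on the norm of the data. Proposition 5 gives (3), since $\operatorname{Re}\Phi=\Lambda u$. ∎

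## 5. The water-wave system and the proof of Theorem 1

### 5.1 The equations

Let $z(t,x)$ be the surface, with $z_x=e^{i\theta}$ and curvature $\kappa=\theta_x$. Write the fluid velocity on the surface as $(v+iN)e^{i\theta}$. Then $z_t=(b+iN)e^{i\theta}$, and preservation of arclength means $b_x=N\kappa$. The unknown of [CHS] is $u=v-b$. The material derivative is $\mathcal D=\partial_t+u\partial_x$.

Write $z=Z(t,\beta(t,x))$, where $Z$ maps the lower half-plane conformally onto the fluid and $\beta_x=e^\ell$. Let $\mathbb H$ be the Hilbert transform in the variable $\beta$:
$$\mathbb Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)\,\beta_x(y)}{\beta(x)-\beta(y)}\,dy,\qquad\mathbb H_j=e^{j\ell}\,\mathbb H\,e^{-j\ell}.$$
These operators depend only on $\ell$. The boundary values of the Hardy space of the lower half-plane form the class $\mathcal H=\{f-i\mathbb Hf: f\in L^2\text{ real}\}$.

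Put $c=-\beta_t/\beta_x$ and $M=b+c$. In the classical conformal formulation [W], with the usual normalization at infinity, three functions belong to $\mathcal H$:
$$\Theta=\log Z_\beta=-\ell+i\theta,\qquad U=(v-iN)e^{-\ell},\qquad W=Z_t/Z_\beta=(M+iN)e^\ell .$$
Here $U$ is the conjugate velocity times $Z_\beta$. Thus the state $X=(\ell,v)$ determines all other quantities explicitly:
$$\theta=\mathbb H\ell,\quad N=\mathbb H_1v,\quad M=\mathbb H_{-1}N,\quad b=\int_{-\infty}^xN\kappa,\quad c=M-b,\quad u=v-b .$$
Put also
$$k=u_x=v_x-N\kappa,\qquad n=N_x+v\kappa .$$
The water-wave system is
$$\ell_t+c\ell_x+c_x=0,\qquad\mathcal Dv=\kappa_x-g\sin\theta+Nn. \tag{W}$$
The first equation is the $x$-derivative of $\beta_t+c\beta_x=0$. We check in §5.3 that it gives back the kinematic condition $\mathcal D\theta=n$. The second is the tangential component of Euler's equation with surface pressure $-\kappa$. We abbreviate (W) as $X_t=\mathcal V(X)$.

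### 5.2 Smoothing estimates

Call a map *regular* if it is $C^1$ with derivative bounded on bounded sets. We write $O_r$ for a regular map $\mathcal X^s\to H^r$.

The Fourier kernel of $[H,f]$ is bounded by $2|\hat f(\xi-\eta)|$ and vanishes unless $|\xi|\le|\xi-\eta|$. The Hilbert–Schmidt bound and Young's inequality therefore give, for $r,\delta>1/2$,
$$\|[H,f]h\|_{H^{r-1/2}}\lesssim\|f\|_{H^r}\|h\|_{L^2},\qquad\|[H,f]h\|_{H^r}\lesssim\|f\|_{H^r}\|h\|_{H^\delta}. \tag{7}$$

**Lemma 7.** *Let $\ell\in H^{s+1/2}$ with $s\ge1/2$. Then $K=\mathbb H-H$ maps $H^\delta\to H^{s+\delta}$ for $0\le\delta\le1$. Each $\mathbb H_j-H$ maps $L^2\to H^s$, and maps $H^\delta\to H^{s+1/2}$ for $\delta>1/2$. In these operator norms, all are regular functions of $\ell$.*

**Proof.** Let $h=e^\ell-1$ and
$$P(x,y)=\frac{\beta(x)-\beta(y)}{x-y}=1+\int_0^1h(rx+(1-r)y)\,dr .$$
The Fourier transform of $P-1$ on $\mathbb R^2$ is $\mathbf 1_{\xi\eta>0}\,\hat h(\xi+\eta)/|\xi+\eta|$. Hence $\|\nabla P\|_{H^s(\mathbb R^2)}\lesssim\|h\|_{H^{s+1/2}}$. Also $|\log P|\le\|\ell\|_{L^\infty}$. By the composition estimate in the algebra $\{P\in L^\infty:\nabla P\in H^s\}$, the function $\nabla\log P\in H^s(\mathbb R^2)$ is regular in $\ell$.

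The formulas
$$Kf=-\frac1\pi\int\partial_y\log P\;f(y)\,dy,\qquad(Kf)_x=\frac1\pi\int\partial_x\log P\;f'(y)\,dy$$
give the cases $\delta=0$ and $\delta=1$. Interpolation gives the others. Finally, apply these bounds and (7) to
$$\mathbb H_j-H=e^{j\ell}Ke^{-j\ell}+e^{j\ell}[H,e^{-j\ell}-1].\qquad∎$$

For $s>1$ it follows that $\theta=H\ell+O_{s+1}$, that $N,M=O_s$, and that $b,c,u$ are regular maps $\mathcal X^s\to Y^s$. For $s>3/2$ we also have $k,n=O_{s-1}$, and (W) gives
$$\ell_t=O_{s-1},\qquad v_t=\kappa_x+O_{s-1}.$$
In particular, $\mathcal V:\mathcal X^s\to\mathcal X^{s-3/2}$ is regular.

### 5.3 Reduction to one equation

**Lemma 8.** *Put $\tilde\kappa=\kappa+\frac12\Lambda^{-1}(\kappa^2)$ and $\Psi=\Lambda^{1/2}\tilde\kappa+ik$. For every $s>3/2$, system (W) implies $L_u\Psi=O_{s-1}$.*

**Proof.** We compute at a smooth state $X$, with $\partial_t$ meaning the derivative in the direction $\mathcal V(X)$. The identities extend to other states by density.

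By the first equation of (W), $\partial_t+c\partial_x$ is the time derivative at fixed $\beta$, so it commutes with $\mathbb H$. The smooth elements of $\mathcal H$ are closed under products and under $\partial_\beta=e^{-\ell}\partial_x$. Hence the following functions belong to $\mathcal H$:
$$\begin{aligned}(\partial_t+c\partial_x)\Theta&=c_x+i(\theta_t+c\kappa),\\ W_\beta+W\Theta_\beta&=c_x+i(N_x+M\kappa),\\ U_\beta-U\Theta_\beta&=e^{-2\ell}(k-in).\end{aligned}$$
The first two have the same real part, so they are equal. This says $\mathcal D\theta=n$. The third gives $n=\mathbb H_2k=Hk+O_{s+1/2}$.

Applying $\partial_t+c\partial_x$ to $e^{-\ell}N=\mathbb H(e^{-\ell}v)$ gives
$$N_t+(cN)_x=\mathbb H_1\big(v_t+(cv)_x\big).$$
By Lemma 7, $\mathcal DN=|D|\kappa+O_{s-1}$. Using $\mathcal D\partial_x=\partial_x\mathcal D-k\partial_x$, we obtain
$$\begin{aligned}\mathcal D\kappa&=n_x-\kappa k=|D|k-\kappa k+O_{s-1/2},\\ \mathcal Dk&=\kappa_{xx}-\kappa\,\mathcal DN-g\kappa\cos\theta+N_xn-k^2=\kappa_{xx}-\kappa|D|\kappa+O_{s-1}.\end{aligned} \tag{8}$$

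The correction in $\tilde\kappa$ removes both quadratic terms on the right. Indeed, $\kappa_t=|D|k+O_{s-3/2}$, and (7) gives
$$\kappa|D|k=|D|(\kappa k)-\partial_x[H,\kappa]k-\kappa_xHk=\Lambda(\kappa k)+O_{s-3/2}.$$
Therefore $\frac12\mathcal D\Lambda^{-1}(\kappa^2)=\kappa k+O_{s-1/2}$. Again by (7),
$$\tfrac12\partial_x^2\Lambda^{-1}(\kappa^2)=-H(\kappa\kappa_x)+O_{s-1}=-\kappa|D|\kappa+O_{s-1}.$$
So (8) becomes
$$\mathcal D\tilde\kappa=|D|k+O_{s-1/2},\qquad\mathcal Dk=-|D|^2\tilde\kappa+O_{s-1}.$$
Commuting $\Lambda^{1/2}$ with $\mathcal D$ by Lemma 4, we conclude that
$$L_u\Psi=(\Lambda^{1/2}-|D|^{1/2})\big(|D|k+i|D|^{3/2}\tilde\kappa\big)+O_{s-1}=O_{s-1}.\qquad∎$$

### 5.4 Proof of Theorem 1

*Well-posedness.* We change $\Psi$ at low frequencies so that it determines $X$. The map $\mathcal AX=\Lambda^{3/2}\ell-i\Lambda Hv$ is a real-linear isometry from $\mathcal X^r$ onto complex $H^{r-1}$. By Lemma 7,
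$$G(X):=\Psi-\mathcal AX=\Lambda^{1/2}\big((K\ell)_x+(|D|-\Lambda)\ell+\tfrac12\Lambda^{-1}\kappa^2\big)+i\big((\Lambda-|D|)Hv-N\kappa\big)$$
is regular from $\mathcal X^r$ to $H^{r-1/2}$ for every $r>1$. Thus $G$ gains half a derivative over $\mathcal A$.

Fix $\varrho>8\|X_0\|_{\mathcal X^s}$, and let $\Pi$ be the projection onto frequencies $|\xi|>\lambda_0$. Take $\lambda_0$ so large that $\Pi G:\mathcal X^r\to H^{r-1}$ has Lipschitz constant at most $1/2$ on the ball of radius $\varrho$, for $r=s,\ s-1,\ s-\frac32$. Since $G(0)=0$, the contraction principle shows that
$$\Phi(X)=\mathcal AX+\Pi G(X)$$
has a Lipschitz $C^1$ inverse on the ball of radius $\varrho/2$ in $H^{r-1}$, for these three values of $r$.

We have $\Phi=\Psi-(1-\Pi)G$, and $G_t=\Psi_t-\mathcal AX_t=O_{s-5/2}$ by Lemma 8. Since $1-\Pi$ is smoothing, Lemma 8 gives
$$d\Phi(X)\,\mathcal V(X)+u\Phi_x+i|D|^{3/2}\Phi=F(X), \tag{9}$$
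where $F:\mathcal X^r\to H^{r-1}$ is regular for every $r>3/2$. As functions of $\Phi$, the maps $u$ and $F$ therefore satisfy (6), and Proposition 6 solves $L_u\Phi=F$.

The corresponding $X$ lies in $C_t\mathcal X^s\cap C^1_t\mathcal X^{s-3/2}$. It solves (W), by (9) and the injectivity of $d\Phi(X)$ on $\mathcal X^{s-3/2}$. Conversely, (9) turns solutions of (W) into solutions of $L_u\Phi=F$. This proves well-posedness. The regularity of $(u,u_t)$ follows from §5.2.

The chord–arc ratio of the surface changes by at most $\|\theta(t)-\theta_0\|_{L^\infty}$. So the surface stays non-self-intersecting for a time that also depends on its initial chord–arc constant.

*The estimate.* By Lemma 8, Proposition 5 applies to $\Psi$. Since $\operatorname{Im}\Psi=u_x$ and $|D|^{s-1/p}u=|D|^{s-1-1/p}Hu_x$, estimate (3) follows from Mikhlin's multiplier theorem.

*The data.* It remains to check that $\theta\in H^{s+1/2}$ implies $\ell\in H^{s+1/2}$. We use two classical theorems.

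- Lindelöf [P, Ch. 3]: if a Jordan curve has a continuous tangent, the argument of the derivative of its Riemann map is continuous up to the boundary.
- Helson–Szegő [G, Ch. IV]: $H$ is bounded on $L^2(e^{f+\tilde h})$ if $f\in L^\infty$ and $\|h\|_{L^\infty}<\pi/2$. Here $\tilde h$ is the conjugate function.

The surface is a $C^1$ Jordan curve on the sphere, so $\log|Z_\beta|$ is conjugate to $\theta$, up to sign and a constant. As a function of $\beta$, $\theta$ is a test function plus a uniformly small function. Hence $H$ is bounded on $L^2(|Z_\beta|^{\pm1}d\beta)$. Since $dx=|Z_\beta|\,d\beta$, it follows that $\mathbb H$ is bounded on $H^1(dx)$.

After a dilation of $\beta$, we therefore have $\ell=-\mathbb H\theta\in H^1$. By Lemma 7, the identity $\ell=-H\theta-K\theta$ improves this half a derivative at a time, up to $H^{s+1/2}$. ∎

## 6. The semiclassical estimate

The next statement contains [CHS, Theorem 1.2]. We take the Fourier transform in time, as in [BP], and solve an ordinary differential equation in $x$. Related phase corrections appear in [ABZ, AB].

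**Theorem 9.** *Let $u$ be as in Theorem 1 or 2, with $T$ halved so that $u$ exists on $[-2T,2T]$. Let $\psi\in C_c^\infty(\mathbb R\setminus0)$, and let $\frac2p+\frac1q=\frac12$ with $2\le q\le\infty$. Then, uniformly in $\lambda\ge1$,*
$$\big\||D|^{s-1/(2p)}\psi(D/\lambda)u\big\|_{L^p([0,\lambda^{-1/2}T];L^q)}\le C .$$

**Proof.** Put $\mu=\lambda^{1/2}$, which we may assume large. Localize as in Proposition 5 and interpolate with $L^\infty L^2$. It then suffices to prove
$$\|\phi\|_{L^4([0,T/\mu];L^\infty)}\lesssim\mu^{1/4}$$
when $\phi$ has Fourier support in $[\lambda/2,2\lambda]$ and both $\phi$ and $L_u\phi$ are $O(1)$ in $L^\infty L^2$.

Let $w=\chi(\mu t)\phi$, where $\chi\in C_c^\infty(-2T,2T)$ equals $1$ on $[0,T]$. Put $u_0=u(0,\cdot)$ and $f=L_{u_0}w$. Write $w=\int e^{-it\tau}w_\tau\,d\tau$, and likewise for $f$. Set
$$\epsilon(\tau)=\|w_\tau\|_{L^2}+\mu^{-1}\|f_\tau\|_{L^2}.$$
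Since $u_t$ is bounded, $|u-u_0|\lesssim\mu^{-1}$ on the support of $w$. Hence $\|\epsilon\|_{L^2}\lesssim\mu^{-1/2}$, and it suffices to show $\|w\|_{L^4L^\infty}\lesssim\mu^{3/4}\|\epsilon\|_{L^2}$. The equation gives
$$(D^{3/2}-\tau+u_0D)w_\tau=-if_\tau,\qquad\|(D^{3/2}-\tau)w_\tau\|_{L^2}\lesssim\mu^2\epsilon(\tau). \tag{10}$$

For $\tau$ outside $\Sigma=[\mu^3/8,8\mu^3]$, (10) gives $|\tau|^{1/4}\|w_\tau\|_{L^2}\lesssim\mu^{-1/4}\epsilon(\tau)$. Bernstein's inequality in $x$ and the embedding $\dot H^{1/4}\subset L^4$ in $t$ give the required bound for this part of $w$.

For $\tau=a^3\in\Sigma$, let $h(\xi)=(\xi-a^2)/(\xi^{3/2}-a^3)$, cut off smoothly to $\xi\sim\lambda$. The symbol $\mu h$ satisfies Lemma 4 with $r=0$. On $[\lambda/2,2\lambda]$,
$$|\xi h(\xi)-\tfrac23a|\lesssim|\sqrt\xi-a|\lesssim\mu^{-2}|\xi^{3/2}-\tau| .$$
Applying $h(D)$ to the equation in (10) therefore gives $\|(D-a^2+\frac23au_0)w_\tau\|_{L^2}\lesssim\epsilon(\tau)$. Consequently
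$$w_\tau=e^{i\varphi}G_\tau,\qquad\varphi(x,\tau)=\tau^{2/3}x-\tfrac23\tau^{1/3}\int_0^xu_0,\qquad\|G_\tau\|_{H^1}\lesssim\epsilon(\tau).$$
Define $E\gamma(t,x)=\int_\Sigma e^{i\varphi(x,\tau)-it\tau}\gamma(\tau)\,d\tau$. The remaining part of $w$ is $E[G_\cdot(y)](t,x)$, evaluated at $y=x$. By the embedding $H^1_y\subset L^\infty_y$ and Minkowski's inequality, it suffices to prove $\|E\|_{L^2\to L^4L^\infty}\lesssim\mu^{3/4}$.

At space separation $d$ and time separation $t$, the kernel of $EE^*$ is $\int_\Sigma e^{i\vartheta}d\tau$, where
$$\vartheta=d\big(\tau^{2/3}-\tfrac23\bar u\,\tau^{1/3}\big)-t\tau$$
and $\bar u$ is an average of $u_0$. For large $\mu$, $\vartheta'$ is monotone, $|\vartheta''|\sim|d|\mu^{-4}$, and $|\vartheta'+t|\le C_0|d|/\mu$. Van der Corput's lemma bounds the kernel as follows.

- If $|t|\le2C_0|d|/\mu$, it is $O(\mu^2|d|^{-1/2})$.
- Otherwise it is $O(\min(\mu^3,|t|^{-1}))$.

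In both cases it is $O(\mu^{3/2}|t|^{-1/2})$. The Hardy–Littlewood–Sobolev inequality gives $\|EE^*\|_{L^{4/3}L^1\to L^4L^\infty}\lesssim\mu^{3/2}$, as required. ∎

## References

[Ai] A. Ai, *Improved low regularity theory for gravity-capillary waves*, arXiv:2308.16176.

[AB] T. Alazard, P. Baldi, *Gravity capillary standing water waves*, Arch. Ration. Mech. Anal. 217 (2015); arXiv:1405.1934.

[ABZ] T. Alazard, N. Burq, C. Zuily, *Strichartz estimates for water waves*, Ann. Sci. Éc. Norm. Supér. 44 (2011); arXiv:1002.0323.

[AM] D. Ambrose, N. Masmoudi, *The zero surface tension limit of two-dimensional water waves*, Comm. Pure Appl. Math. 58 (2005).

[BHL] T. Boulenger, D. Himmelsbach, E. Lenzmann, *Blowup for fractional NLS*, J. Funct. Anal. 271 (2016).

[BP] N. Burq, F. Planchon, *Smoothing and dispersive estimates for 1D Schrödinger equations with BV coefficients and applications*, J. Funct. Anal. 236 (2006); arXiv:math/0409379.

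[CHS] H. Christianson, V. M. Hur, G. Staffilani, *Strichartz estimates for the water-wave problem with surface tension*, Comm. Partial Differential Equations 35 (2010); arXiv:0908.3255.

[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$*, Comm. Pure Appl. Math. 57 (2004).

[G] J. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[IT] M. Ifrim, D. Tataru, *Global solutions for 1D cubic defocusing dispersive equations, Part IV: general dispersion relations*, arXiv:2410.10052.

[K] T. Kato, *Quasi-linear equations of evolution, with applications to partial differential equations*, Lecture Notes in Math. 448, Springer, 1975.

[N] H. Q. Nguyen, *Sharp Strichartz estimates for water waves systems*, arXiv:1512.02359.

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

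[PV] F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009); arXiv:0712.4076.

[W] S. Wu, *Well-posedness in Sobolev spaces of the full water wave problem in 2-D*, Invent. Math. 130 (1997).
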